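\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{caption}
\usepackage{enumitem}
\setlist{nolistsep}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{question}[proposition]{Question}
\newtheorem{example}[proposition]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\Sym}{\mathfrak S}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Composition and presentations of the injection shelf}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

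\begin{abstract}
\footnotesize Under conjugation of injections, the shift $n\mapsto n+1$ generates a self-distributive structure. P.~Dehornoy asked for a presentation of it. We answer this question by adjoining composition as a second operation, in the manner of qualgebras. The resulting monoid is determined explicitly and shown to be defined by quadratic relations. This yields a description of all elements of the shelf, an exact count of the permutations of special braids, and a presentation on one generator~$x$ whose relations have the form $a\rhd(b\rhd x)=c\rhd(d\rhd x)$. Conversely, every presentation has to involve every Hurwitz class of pairs $(a,b)$. In particular no finite presentation exists, even if composition is allowed in the relations.
\end{abstract}

\section{Introduction}\label{sec:intro}

A (left) \textit{shelf} is a set with a binary operation~$\rhd$ obeying the law
\begin{align}
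&\text{\textit{self-distributivity}:} & u\rhd(v\rhd w)&=(u\rhd v)\rhd(u\rhd w).\label{E:SD}\tag{$SD$}
\end{align}
Conjugation of permutations is the standard example. It extends to \textbf{arbitrary injections} $u,v$ of a set into itself by the rule
\begin{equation}\label{E:Op}
(u\rhd v)(n)=\begin{cases}uvu^{-1}(n)&\text{if } n\in\im u,\\ n&\text{otherwise.}\end{cases}
\end{equation}
Take the set $\NN=\{1,2,\ldots\}$ and its shift $s(n)=n+1$. The \textit{injection shelf}~$S$ is the shelf generated by~$s$. It is neither idempotent nor free, and it is what remains of Dehornoy's special braids when only their permutations are remembered. Its study goes back to~\cite{DehShift}. The following problem is listed as open in \cite[Section~1.3]{DehSD}, where $S$ is called $\mathsf{Shift}$; see also \cite[Question~4.3]{DehShelf}.

\begin{question}[Dehornoy]\label{Q}
Find a presentation of the shelf~$S$.
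\end{question}

Our aim is to answer this question. The guiding idea comes from V.~Lebed's \textit{qualgebras} \cite{Lebed}, in which a self-distributive operation is accompanied by a product that merges two colors into one. For injections the product is composition, and it satisfies the left-handed qualgebra axioms
\begin{align}
&\text{\textit{translation composability}:} & (uv)\rhd w&=u\rhd(v\rhd w),\label{E:Comp}\tag{$Comp$}\\
&\text{\textit{distributivity}:} & u\rhd(vw)&=(u\rhd v)(u\rhd w),\label{E:D}\tag{$D$}\\
&\text{\textit{semi-commutativity}:} & uv&=(u\rhd v)u.\label{E:Comm}\tag{$Comm$}
\end{align}
The appendix of~\cite{Lebed} exhibits two products of length two that are equal in every group, although semi-commutativity does not lead from one to the other. We show that coincidences of this kind account for \textbf{all the relations of~$S$}.

Let $M$ be the monoid generated by~$S$ under composition. We obtain three results.
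\begin{itemize}
\item An injection~$w$ satisfying $w(n)=n+r$ for all large~$n$, with $r\ge2$, lies in~$M$ if and only if $w(n)\ne1$ for $n\neq1$ (Proposition~\ref{P:Monoid}). This \textbf{determines the elements of~$S$}.
\item The shelf $S$ is \textbf{presented} by the relations $a\rhd(b\rhd x)=c\rhd(d\rhd x)$, where $a,b,c,d$ are terms in~$x$ whose values in~$S$ satisfy $ab=cd$. One term for each element of~$S$ is enough (Proposition~\ref{P:Pres}).
\item Relations of this form \textbf{cannot be avoided}. Up to semi-commutativity, every pair $(a,b)$ occurs in every presentation (Proposition~\ref{P:Nec}). Hence $S$ is not finitely presented.
\end{itemize}

\medskip
Section~\ref{sec:Gen} translates terms into factorizations in~$M$ and reviews earlier work. The elements of $M$ and~$S$ are described and counted in Section~\ref{sec:Elements}. Section~\ref{sec:Pres} answers Question~\ref{Q}, and Section~\ref{sec:Further} lists some remaining problems. The proof of one combinatorial lemma is placed in Appendix~\ref{A:Proof}.

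\section{Injections: generalities and the composition monoid}\label{sec:Gen}

All injections below go from~$\NN$ to itself unless stated otherwise. They are composed from right to left, and sometimes written as sequences of values. Axioms \eqref{E:Comp}--\eqref{E:Comm} are checked directly from~\eqref{E:Op}, separately on $\im u$ and on its complement. One also has $\Id\rhd u=u$ and $u\rhd\Id=\Id$.

\subsection*{Terms and factorizations}

A \textit{hole} of an injection is a point outside its image. When $\im w\subseteq\im u$, the map $u^{-1}w$ is a well-defined injection. We put $\NN'=\NN\setminus\{1\}$.

\begin{definition}
An injection~$w$ is \emph{tame} if, for some integers $r$ and $L\ge0$, one has $w(n)=n+r$ for all $n>L$. Then $r$ is the number of holes of~$w$, called its \emph{rank}, and the least possible~$L$ is its \emph{length}. A tame injection~$w$ is \emph{anchored} if $w(\NN')\subseteq\NN'$.
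\end{definition}

\begin{lemma}\label{L:Anch}
All elements of~$M$ are anchored. The only one of rank~$0$ is $\Id$, and those of rank~$1$ are the elements of~$S$.
\end{lemma}

\begin{proof}
Let $u,v$ be anchored. Then $uv$ is anchored, and ranks add up. The injection $u\rhd v$ is tame, with the rank of~$v$. Suppose $(u\rhd v)(m)=1$. If $m\notin\im u$, then $m=1$. If $m=u(n)$, then $uv(n)=1$, which forces $v(n)=1$ and $n=1$; so $m=u(1)=uv(n)=1$ again. Thus $u\rhd v$ is anchored. It remains to note that $s$ is anchored of rank~$1$.
\end{proof}

Let $f$ be tame of rank~$1$, with hole~$z$. Its \textit{chain} is the injection
$$c_f=(z,f(z),f^2(z),\ldots).$$
It is tame, and it is anchored if $f$ is. The finitely many points off the chain are permuted by~$f$. We call $f$ \textit{acyclic} if it fixes all of them.

For any tame~$w$, the injection $w\rhd s$ has hole $w(1)$, sends $w(n)$ to $w(n+1)$, and fixes exactly the holes of~$w$. So it is acyclic with chain~$w$. Conversely, every acyclic~$f$ equals $c_f\rhd s$.

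A \textit{term} is an expression built from a variable~$x$ using~$\rhd$. Its \textit{value} is the element of~$S$ obtained for $x=s$. Every term can be written uniquely as
\begin{equation}\label{E:Term}
t=t_1\rhd(t_2\rhd\cdots(t_r\rhd x)\cdots),\qquad r\ge0.
\end{equation}

\begin{lemma}\label{L:Bij}
The map $w\mapsto w\rhd s$ is a bijection from~$M$ to~$S$, with inverse $f\mapsto c_f$. If the terms~$t_i$ in~\eqref{E:Term} have values~$f_i$, then the value of~$t$ has chain $f_1\cdots f_r$, and it has exactly $r$ fixed points.
\end{lemma}

\begin{proof}
By~\eqref{E:Comp}, the value of~$t$ is $(f_1\cdots f_r)\rhd s$. Now use the description of $w\rhd s$ given above.
\end{proof}

Table~\ref{tab:dict} summarizes the resulting dictionary. Note that $M$ is closed under~$\rhd$, by \eqref{E:Comp} and~\eqref{E:D}.

\begin{center}
\begin{tabular}{|c|c|}
\hline
\textbf{in the shelf $S$} & \textbf{in the monoid $M$}\\
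\hline
element $f$ & chain $c_f$\\
number of fixed points & rank\\
term \eqref{E:Term} & factorization $f_1\cdots f_r$\\
law \eqref{E:SD} on the rightmost branch & law \eqref{E:Comm} on adjacent factors\\
\hline
\end{tabular}
\captionof{table}{Terms and factorizations}\label{tab:dict}
\end{center}

\begin{lemma}\label{L:Length}
Let $w$ be tame of rank~$k$. Then $w\rhd s$ has length at most~$L$ if and only if $k\le L$ and $w$ has length at most $L-k$.
\end{lemma}

\begin{proof}
Suppose that $w\rhd s$ sends $n$ to $n+1$ for $n>L$. Its $k$ fixed points then lie in $[1,L]$. Its chain runs through the other $L-k$ points of $[1,L]$, and continues with $L+1,L+2,\ldots$ This means $w(n)=n+k$ for $n>L-k$. The converse is immediate.
\end{proof}

\begin{example}\label{EX:Incr}
The element $d_k=s^{k-1}\rhd s$ of~$S$ is the increasing injection with the single hole~$k$. If an increasing tame injection~$w$ has a hole~$k$, then $d_k^{-1}w$ is increasing and has smaller rank. Hence $M$ contains all increasing tame injections, and $S$ contains all acyclic injections with increasing chain.
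\end{example}

\subsection*{Existing results and related constructions}

The operation~\eqref{E:Op} and the shelf~$S$ were studied by P.~Dehornoy in~\cite{DehShift}. A monoid with an operation~$\rhd$ satisfying \eqref{E:Comp}--\eqref{E:Comm}, $1\rhd u=u$ and $u\rhd1=1$ is called an \textit{LD-monoid}. This notion and the injection example predate qualgebras; see \cite[Chapter~XI]{DehBook}. We claim no novelty for the elementary facts above.

The link with braids is the following. The braid group $B_\infty$ is a shelf for the operation
$$\beta\rhd\gamma=\beta\,\sh(\gamma)\,\sigma_1\,\sh(\beta)^{-1},\qquad \sh(\sigma_i)=\sigma_{i+1}.$$
The trivial braid generates a free shelf, whose elements are the \textit{special braids} \cite{DehBook,DehShelf}. The same formula makes sense in the group $\Sym_\infty$ of finitely supported permutations, where the identity generates the shelf of \textit{special permutations}. The map $\pi\mapsto\pi s$ is an injective shelf morphism from $\Sym_\infty$ to injections, so it identifies special permutations with~$S$; up to conventions, this is \cite[Corollary~I.4.18]{DehBook}. Observe that $\pi$ lies in $\Sym_n$ if and only if $\pi s$ has length at most $n-1$.

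It is known that $S$ is not free \cite{DehSD}. To our knowledge, neither its elements nor a presentation had been determined, and it had not been decided whether finitely many relations suffice.

\section{The elements of the injection shelf}\label{sec:Elements}

In this section we show that Lemma~\ref{L:Anch} is the only restriction on elements of~$M$ of rank at least~$2$. We first treat injections with many holes, and then use them as chains of elements of~$S$.

\subsection*{Injections with many holes}

A \textit{drop} of an injection~$w$ is a point~$n$ with $w(n)<n$.

\begin{lemma}\label{L:Holes}
Let $w$ be anchored, with $d$ drops, all lying in $[1,L]$. If $w$ has at least $2d$ holes larger than~$L$, then $w\in M$.
\end{lemma}

\begin{proof}
For a hole~$m$ of~$w$, put
$$C_m=\{n\ge m\mid w(n)\neq n\}.$$
This set is cofinite, with least element~$m$. It has the following property:
\begin{equation}\label{E:Pred}
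\text{if $w(n)\in C_m$ and $n$ is not a drop, then the predecessor of $w(n)$ in $C_m$ is at least $n$.}
\end{equation}
Indeed, $w(n)\neq m$, so the predecessor exists. As $C_m$ contains no fixed point of~$w$, we have $n<w(n)$. Finally, either $n<m$ or $n\in C_m$.

Suppose first that $d=0$, and use induction on the rank. In rank~$0$, the absence of drops means $w=\Id$. Otherwise choose a hole~$m$. Let $f$ be the acyclic injection whose chain lists $C_m$ in increasing order; it lies in~$S$ by Example~\ref{EX:Incr}. The injection $f^{-1}w$ has smaller rank. By~\eqref{E:Pred} it has no drops, so in particular it is anchored. Hence $f^{-1}w\in M$, and $w\in M$.

Now use induction on~$d$. Choose a drop~$n_0$ and put $v=w(n_0)$. Since $w$ is anchored, $2\le v<n_0\le L$. Let $m<m'$ be the two largest holes of~$w$; both exceed~$L$. Consider the injection~$c$ that lists $m$, then~$v$, and then $C_{m'}$ in increasing order. It has no drops, so $c\in M$ and $f=c\rhd s\in S$. The hole of~$f$ is~$m$, so $w'=f^{-1}w$ is defined. It has the following properties.
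\begin{itemize}
\item It is anchored, because $f$ fixes~$1$.
\item One has $w'(n_0)=m>n_0$, and $w'$ agrees with~$w$ on the other drops of~$w$. By~\eqref{E:Pred} it has no further drops.
\item The holes of~$w$ other than $m$ and~$m'$ are fixed by~$f$, so they are holes of~$w'$.
\end{itemize}
Thus $w'$ satisfies the hypothesis with $d-1$ in place of~$d$, and $w=fw'\in M$.
\end{proof}

To \textit{delete} a point from the chain of an injection of rank~$1$ means to skip it in the chain and make it a fixed point.

\begin{corollary}\label{C:Pad}
For every anchored acyclic~$f$ there is an integer~$K$ with the following property. Deleting from the chain of~$f$ any finite set of at least $K$ points, all larger than~$K$, produces an element of~$S$.
\end{corollary}

\begin{proof}
Let $c_f$ have rank~$k$ and length~$L$, and take $K=2L+k$. The new chain agrees with~$c_f$ on $[1,L]$, and has no drops beyond~$L$. It is anchored and has at least $2L$ holes larger than~$L$. So it lies in~$M$ by Lemma~\ref{L:Holes}.
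\end{proof}

\subsection*{Description of $M$ and $S$}

A product $fg$ does not change when $(f,g)$ is replaced with $(f\kappa,\kappa^{-1}g)$, for a permutation~$\kappa$. Take for instance the transposition $\tau_i=(i\;\;i+1)$. If $f$ and~$g$ are tame of rank~$1$ and $i$ is large, then
\begin{equation}\label{E:Del}
\begin{aligned}
&f\tau_i \text{ is obtained from $f$ by deleting $i+1$ from its chain,}\\
&\tau_ig \text{ is obtained from $g$ by deleting $i$ from its chain.}
\end{aligned}
\end{equation}
The fixed points required by Corollary~\ref{C:Pad} can therefore be created in both factors without altering the product. This is the main ingredient of the next lemma, which is proved in Appendix~\ref{A:Proof}. The second left factor will be needed in Section~\ref{sec:Pres}.

\begin{lemma}\label{L:Gauge}
Let $f_1,f_2,g$ be anchored injections of rank~$1$. There is a permutation $\kappa\in\Sym_\infty$ fixing~$1$ such that $f_1\kappa$, $f_2\kappa$ and $\kappa^{-1}g$ all lie in~$S$.
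\end{lemma}

\begin{proposition}\label{P:Monoid}
The monoid~$M$ contains every anchored injection of rank at least~$2$.
\end{proposition}

\begin{proof}
Let $w$ be anchored of rank $r\ge2$. It has a hole $z\ne1$. Since $d_z$ fixes~$1$, the injection $g=d_z^{-1}w$ is anchored, of rank $r-1$. If $r=2$, apply Lemma~\ref{L:Gauge} with $f_1=f_2=d_z$. It shows that $w=(d_z\kappa)(\kappa^{-1}g)$ is a product of two elements of~$S$. If $r\ge3$, then $g\in M$ by induction, and $w=d_zg\in M$.
\end{proof}

\begin{corollary}\label{C:Member}
An injection~$f$ belongs to~$S$ if and only if it is anchored of rank~$1$, is acyclic, and satisfies one of the following conditions:
\begin{itemize}
\item $f=s$;
\item $f$ has exactly one fixed point, and $c_f\in S$;
\item $f$ has at least two fixed points.
\end{itemize}
\end{corollary}

\begin{proof}
By Lemma~\ref{L:Bij}, membership in~$S$ means that $f$ is acyclic and $c_f\in M$. The three cases correspond to $c_f$ having rank $0$, $1$, or at least~$2$. Apply Lemma~\ref{L:Anch} and Proposition~\ref{P:Monoid}.
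\end{proof}

In the second case $c_f$ is shorter than~$f$, by Lemma~\ref{L:Length}. So the corollary is a terminating membership test.

\begin{example}
The injection $f=(1,2,5,3,6,7,\ldots)$ has chain $(4,3,5,6,\ldots)$ and two fixed points, so $f\in S$. The injection $g=(1,4,2,5,6,\ldots)$ has one fixed point. Taking chains repeatedly gives $(3,2,4,5,\ldots)$, then $(1,3,4,\ldots)$, then~$s$; so $g=((s\rhd s)\rhd s)\rhd s\in S$. Their product $fg=(1,3,2,6,7,\ldots)$ exchanges $2$ and~$3$, although neither factor has a non-trivial cycle.
\end{example}

\begin{corollary}\label{C:Count}
The number $N_n$ of special permutations in $\Sym_n$ satisfies $N_1=1$, $N_2=2$, and
$$N_n=N_{n-1}+2+(n-2)!\sum_{k=2}^{n-2}\frac{k+1}{k!}\qquad(n\ge3).$$
The sequence starts with $1,2,4,9,24,83,376$, and $N_n\sim(2e-3)(n-2)!$.
\end{corollary}

\begin{proof}
By Lemmas \ref{L:Bij} and~\ref{L:Length}, we have to count the elements $w\in M$ of rank $k\le n-1$ and length at most $\ell=n-1-k$. The cases $n\le2$ are clear, so let $n\ge3$. Ranks $0$ and $n-1$ contribute one element each, and rank~$1$ contributes $N_{n-1}$. For $2\le k\le n-2$, Proposition~\ref{P:Monoid} allows any distinct values $w(2),\ldots,w(\ell)$ in $[2,n-1]$, which gives $(n-2)!/k!$ choices. There remain $k+1$ possible values for $w(1)$.

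Summing the recurrence shows that $N_{n-1}=O((n-3)!)$. The asymptotics then follows from $\sum_{k\ge2}(k+1)/k!=2e-3$.
\end{proof}

\section{Presentations of the injection shelf}\label{sec:Pres}

According to Table~\ref{tab:dict}, comparing terms with the same value amounts to comparing factorizations of one element of~$M$. By a \textit{factorization} we always mean one with factors in~$S$. The number of factors is then the rank.

\subsection*{Quadratic moves}

A \textit{quadratic move} replaces two adjacent factors $a,b$ by elements $c,d\in S$ with $ab=cd$.

\begin{proposition}\label{P:Quad}
Any two factorizations of an element of~$M$ are related by a sequence of quadratic moves.
\end{proposition}

\begin{proof}
Use induction on the rank~$r$ of the element~$w$. There is nothing to prove for $r\le2$. Let $r\ge3$. Write $w=fu=f'u'$, where $f$ and~$f'$ are the first factors of the two factorizations.

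We start by constructing a left divisor~$v$ of~$w$, of rank~$2$, which is a right multiple of both $f$ and~$f'$. For an anchored~$y$, put $E(y)=\NN\setminus y(\NN')$. This set consists of $y(1)$ and the holes of~$y$, and it contains~$1$. Since $u$ and~$u'$ are anchored, $E(w)$ contains both $E(f)$ and $E(f')$. These are two-element sets containing~$1$, so there is a three-element set~$E$ with
$$E(f)\cup E(f')\subseteq E\subseteq E(w).$$
Let $v$ map $\NN'$ increasingly onto $\NN\setminus E$. If $w(1)\in E$, put $v(1)=w(1)$. Otherwise let $v(1)$ be any element of~$E$ that is a hole of neither $f$ nor~$f'$. In both cases $v$ is anchored of rank~$2$, and
$$\im w\subseteq\im v\subseteq\im f\cap\im f',\qquad w(\NN')\subseteq v(\NN')\subseteq f(\NN')\cap f'(\NN').$$
Hence $m=f^{-1}v$, $m'=f'^{-1}v$ and $g=v^{-1}w$ are anchored injections, of ranks $1$, $1$ and $r-2$. They satisfy
\begin{equation}\label{E:Diamond}
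fm=f'm',\qquad mg=u,\qquad m'g=u'.
\end{equation}

These equalities persist when $(m,m',g)$ is replaced with $(m\kappa,m'\kappa,\kappa^{-1}g)$. If $r=3$, take the permutation~$\kappa$ that Lemma~\ref{L:Gauge} provides for $(m,m',g)$. If $r\ge4$, take the one it provides for $(m,m',s)$; then $\kappa^{-1}g\in M$ by Proposition~\ref{P:Monoid}. So we may assume that $m,m'\in S$ and $g\in M$ in~\eqref{E:Diamond}.

Fix a factorization $g=g_1\cdots g_{r-2}$. The induction hypothesis, applied to $u$ and~$u'$, relates the two given factorizations of~$w$ to
$$(f,m,g_1,\ldots,g_{r-2})\qquad\text{and}\qquad(f',m',g_1,\ldots,g_{r-2})$$
respectively. These two differ by one quadratic move.
\end{proof}

\subsection*{A presentation}

\begin{notation}
We attach to each $f\in S$ a term $T(f)$ with value~$f$, by induction on the size of a shortest such term. Take the lexicographically first shortest term, write it in the form~\eqref{E:Term}, let $f_i$ be the value of~$t_i$, and put
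\begin{equation}\label{E:T}
T(f)=T(f_1)\rhd(T(f_2)\rhd\cdots(T(f_r)\rhd x)\cdots).
\end{equation}
In particular $T(s)=x$. Any other choice of terms obeying equations of the form~\eqref{E:T} would do as well.
\end{notation}

We can now answer Question~\ref{Q}.

\begin{proposition}\label{P:Pres}
The shelf~$S$ is presented by one generator~$x$ and the relations
\begin{equation}\label{E:Rel}
T(a)\rhd(T(b)\rhd x)=T(c)\rhd(T(d)\rhd x),\qquad a,b,c,d\in S,\quad ab=cd.
\end{equation}
\end{proposition}

The index set of these relations is given explicitly by Corollary~\ref{C:Member}.

\begin{proof}
Let $\widetilde S$ be the shelf with this presentation. The relations hold in~$S$ by~\eqref{E:Comp}, so evaluation at~$s$ is a surjective morphism $\widetilde S\to S$. For injectivity, it suffices to show that every term with value~$f$ equals $T(f)$ in~$\widetilde S$.

For $a\in S$, denote by $\lambda_a$ the left translation $y\mapsto T(a)\rhd y$ of~$\widetilde S$. By~\eqref{E:SD} it is an endomorphism. Relation~\eqref{E:Rel} says that the endomorphisms $\lambda_a\lambda_b$ and $\lambda_c\lambda_d$ agree on the generator~$x$, so they are equal. By Proposition~\ref{P:Quad}, the composite $\lambda_{f_1}\cdots\lambda_{f_r}$ therefore depends only on the product $f_1\cdots f_r$.

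Now take a term~$t$ with value~$f$, written as in~\eqref{E:Term}, and let $g_i$ be the value of~$t_i$. By induction on the size of~$t$, we have $t_i=T(g_i)$ in~$\widetilde S$. Thus $t=\lambda_{g_1}\cdots\lambda_{g_r}(x)$. On the other hand, $T(f)=\lambda_{f_1}\cdots\lambda_{f_r}(x)$ with the $f_i$ of~\eqref{E:T}. By Lemma~\ref{L:Bij}, both $g_1\cdots g_r$ and $f_1\cdots f_r$ equal~$c_f$. Hence $t=T(f)$ in~$\widetilde S$.
\end{proof}

\subsection*{Unavoidable relations}

Some equalities $ab=cd$ are mere instances of semi-commutativity. We now show that all the others carry information that no presentation can omit.

\begin{definition}
Define $H\colon S\times S\to S\times S$ by $H(a,b)=(a\rhd b,a)$. The \emph{Hurwitz classes} are the classes of the equivalence relation generated by~$H$. By~\eqref{E:Comm}, all pairs in a class have the same product~$w$; we say that the class lies \emph{over}~$w$.
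\end{definition}

\begin{lemma}\label{L:Classes}
There are infinitely many Hurwitz classes over every $w\in M$ of rank~$2$.
\end{lemma}

\begin{proof}
The map~$H$ is injective, since $b=a^{-1}(a\rhd b)a$. So, of two pairs in the same class, one is an iterated image of the other. Moreover, $a\rhd b$ has one more fixed point than~$b$. Thus $H$ raises the total number of fixed points of a pair by one, and distinct pairs with the same total lie in distinct classes.

Take a factorization $w=ab$. For large~$i$, the pair $(a\tau_i,\tau_ib)$ also has product~$w$. By~\eqref{E:Del}, its entries are acyclic, with chains of the form $c_ad_j$ and $c_bd_k$; so they lie in~$S$. These pairs are distinct and all have the same total number of fixed points.
\end{proof}

Say that a Hurwitz class \textit{occurs} in a relation if one side of the relation has the form $t_1\rhd(t_2\rhd x)$, where the values of $t_1,t_2$ form a pair in this class.

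\begin{proposition}\label{P:Nec}
In any presentation of~$S$ on the generator~$s$, every Hurwitz class occurs in some relation. In particular, $S$ is not finitely presented.
\end{proposition}

\begin{proof}
Fix a class~$C$ over~$w$, and put $z=w\rhd s$. If $a\rhd b=z$ in~$S$, then $b$ has exactly one fixed point, so $c_b\in S$ and $ac_b=w$.

Form a set~$S'$ from~$S$ by replacing $z$ with two elements $z_0,z_1$. Take $p,q\in S'$, with images $a,b\in S$, and put
$$p\rhd q=\begin{cases}a\rhd b&\text{if }a\rhd b\neq z,\\ z_0&\text{if }a\rhd b=z\text{ and }(a,c_b)\in C,\\ z_1&\text{if }a\rhd b=z\text{ and }(a,c_b)\notin C.\end{cases}$$
Let us check~\eqref{E:SD} for three elements with images $a,b,c$. The two sides have the same image in~$S$, so only the case where this image is~$z$ matters. Then $c$ has no fixed point, so $c=s$. The left side is now decided by the pair $(a,b)$, and the right side by $(a\rhd b,a)$. These pairs lie in the same class. Hence $S'$ is a shelf.

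By Lemma~\ref{L:Bij}, a term with value~$z$ has the form $t_1\rhd(t_2\rhd x)$. Evaluated at $s\in S'$, it gives $z_0$ if the values of $t_1,t_2$ form a pair in~$C$, and $z_1$ otherwise. Both outcomes are possible, by Lemma~\ref{L:Classes}. So some relation valid in~$S$ fails at $s\in S'$. Yet every relation valid in~$S$ in which $C$ does not occur holds at $s\in S'$. Such relations therefore cannot present~$S$.

At most two classes occur in one relation, so infinitely many relations are needed. Finite presentability does not depend on the choice of a finite generating set, and the last assertion follows.
\end{proof}

\begin{example}
Define right powers by $x^{[1]}=x$ and $x^{[k+1]}=x\rhd x^{[k]}$. The term $x^{[k]}$ has value~$d_k$. Since $d_{k+1}\rhd s=s\tau_k$ and $d_k\rhd s=\tau_ks$, the relations
$$(x^{[k+1]}\rhd x)\rhd\big((x^{[k]}\rhd x)\rhd x\big)=x\rhd(x\rhd x),\qquad k\ge1,$$
hold in~$S$. The pairs $(s\tau_k,\tau_ks)$ all have two fixed points in total, so they lie in distinct classes. The pair with $k=1$ is $H^2(s,s)$. By the proof above, none of the relations with $k\ge2$ follows from the others.
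\end{example}

\subsection*{Two variations}

One could hope to shorten the presentation by allowing composition in the relations, or by treating relations as laws. Neither helps.

\begin{proposition}\label{P:LDM}
The LD-monoid~$M$ is not finitely presented.
\end{proposition}

\begin{proof}
Let $Q$ be any quotient of the set of Hurwitz classes over~$s^2$. Form $M_Q$ from~$M$ by replacing the element $s^2$ with the set~$Q$. Both operations are computed on the images in~$M$, as long as the result is not~$s^2$. The remaining cases are covered by three rules: $\Id$ is neutral for the product; $\Id\rhd p=p$; and the product of $a,b\in S$ with $ab=s^2$ is the image in~$Q$ of the class of $(a,b)$. No other case arises, because $u\rhd v$ has a fixed point whenever $u\in M\setminus\{\Id\}$, and $s^2$ has none.

The axioms need checking only when both sides have image~$s^2$. For associativity, one of the three factors is then $\Id$. For \eqref{E:Comp} and~\eqref{E:D}, the elements to the left of~$\rhd$ are then $\Id$. For~\eqref{E:Comm}, either a factor is $\Id$, or the two sides come from one Hurwitz class. So $M_Q$ is an LD-monoid, and it is generated by~$s$.

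Take finitely many relations valid in~$M$, and evaluate their sides in $M_Q$, with $Q$ the full set of classes. By Lemma~\ref{L:Classes}, some class~$C$ is not among the values. Identify all the other classes with each other. The relations hold in the resulting LD-monoid, but its projection to~$M$ is not injective. Hence they do not present~$M$.
\end{proof}

\begin{corollary}
Let $X$ be an infinite set. Together with~\eqref{E:SD}, the relations~\eqref{E:Rel} form a basis of the one-variable laws satisfied by the injections of~$X$ under~$\rhd$. No finite set of one-variable laws does.
\end{corollary}

\begin{proof}
An injection~$f$ splits $X$ into orbits, and terms in~$f$ are computed orbit by orbit. An orbit containing a hole is a copy of $(\NN,s)$. On any other orbit $f$ is bijective, and every term evaluates to~$f$. Hence the one-variable laws are exactly the relations valid in~$S$.

In a shelf generated by~$x$, every element is the image of~$x$ under an endomorphism, by~\eqref{E:Term}. So a relation that holds for~$x$ holds there as a law. Bases of one-variable laws are thus the same as presentations of~$S$ on the generator~$s$. Apply Propositions \ref{P:Pres} and~\ref{P:Nec}.
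\end{proof}

\section{Going further}\label{sec:Further}

Presentation~\eqref{E:Rel} uses every pair $(a,b)$, whereas Proposition~\ref{P:Nec} requires one pair from each Hurwitz class. We have not determined whether the terms can be chosen so that a single pair per class suffices. The difficulty is that passing from $(a,b)$ to $H(a,b)$ requires identifying $T(a)\rhd T(b)$ with $T(a\rhd b)$, which itself uses relations.

Dehornoy also asks for a presentation of the shelf formed by the Burau matrices of special braids \cite[Section~4]{DehShelf}. This shelf maps onto~$S$, and its terms can again be read as factorizations. Lemma~\ref{L:Gauge}, however, relies on the freedom to insert arbitrary transpositions between two factors, and we know of no substitute for it in the Burau setting.

\appendix
\section{Proof of Lemma~\ref{L:Gauge}}\label{A:Proof}

The first three steps adapt a classical argument, which shows that an even permutation is a product of two full cycles (cf.~\cite{Bertram}).

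To \textit{apply} a permutation $\kappa\in\Sym_\infty$ fixing~$1$ means to replace the triple $(f_1,f_2,g)$ with $(f_1\kappa,f_2\kappa,\kappa^{-1}g)$. The three injections remain anchored of rank~$1$, and we keep their names. Several applications amount to a single one.

For an anchored injection~$f$ of rank~$1$, the point~$1$ is either fixed or the hole. We disregard it, and call \textit{orbits} of~$f$ its orbits in~$\NN'$. There is one infinite orbit, which we still call the chain, and there are finitely many finite cycles. If $a,b\in\NN'$ lie in different orbits, then multiplying~$f$ by the transposition $(a\;b)$, on either side, merges these two orbits and leaves the others unchanged.

\medskip\noindent\textit{Step 1.} Apply transpositions merging the finite orbits of~$f_1$ with its chain. Now $f_1$ has a single orbit.

\medskip\noindent\textit{Step 2.} Suppose that $f_2$ has at least three orbits. Choose $a,b,c$ in three different ones, named in the order in which they appear on the chain of~$f_1$. Apply the cycle $\kappa\colon a\mapsto b\mapsto c\mapsto a$. Since $\kappa=(a\;c)(a\;b)$, the three orbits of~$f_2$ are merged. The injection $f_1\kappa$ still has a single orbit, namely
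$$\ldots,a,\quad f_1(b),\ldots,c,\quad f_1(a),\ldots,b,\quad f_1(c),\ldots$$
Repeat this until $f_2$ has at most two orbits.

\medskip\noindent\textit{Step 3.} Suppose that $f_2$ still has a finite orbit~$Z$. Since $f_1$ has none, there is an $a\in Z$ with $b=f_1(a)\notin Z$. Apply $(a\;b)$. This merges the two orbits of~$f_2$, and deletes $b$ from the chain of~$f_1$.

At this stage $f_1$ and~$f_2$ are acyclic. All points of~$\NN'$, with at most one exception, lie on both their chains.

\medskip\noindent\textit{Step 4.} Let $Z_1,\ldots,Z_p$ be the finite orbits of~$g$ with at least two points. Choose points $a_j\in Z_j$ lying on the chains of both $f_1$ and~$f_2$. Choose also large integers $i_1,\ldots,i_p$ at mutual distance at least~$3$, and apply the transpositions~$\tau_{i_j}$. By~\eqref{E:Del}, each point $b_j=i_j+1$ is now fixed by $f_1$ and~$f_2$, and lies on the chain of~$g$. The orbits $Z_j$ are unaffected, and the $a_j$ remain on the chains of $f_1$ and~$f_2$.

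Next, apply the transpositions $(a_j\;b_j)$. Each of them inserts $b_j$ into the chains of $f_1$ and~$f_2$, and merges $Z_j$ with the chain of~$g$. All three injections are now acyclic.

\medskip\noindent\textit{Step 5.} Let $K$ be an integer that satisfies Corollary~\ref{C:Pad} for each of $f_1,f_2,g$. Apply $K$ transpositions~$\tau_i$, with sufficiently large indices at mutual distance at least~$3$. By~\eqref{E:Del}, this deletes $K$ points larger than~$K$ from each of the three chains. The resulting injections lie in~$S$.\qed

\end{document}
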